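\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}

\begin{document}
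\title[Iterated jet schemes of normal crossing divisors]{Iterated jet schemes and Musta\c t\u a's invariant of normal crossing divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated jet scheme $J_{p-1}(J_{q-1}(X))$ parametrizes the points of $X$ with values in $k[s,t]/(s^p,t^q)$. In his 2014 ICM address, Musta\c t\u a raised the problem of understanding the dimensions of such schemes, and introduced the invariant $\alpha(X)=\sup_{p,q}\dim J_{p-1}(J_{q-1}(X))/pq$. We solve the problem for all divisors with normal crossing support in characteristic zero, by giving an exact formula for every $p$ and $q$. For $X=\{x_1^{m_1}\cdots x_n^{m_n}=0\}$, the formula gives $\alpha(X)=n-2/(1+\sum m_i^2)$; in particular, the node has $\alpha=4/3$. When $X$ is singular, the supremum is never attained, in contrast with the case of ordinary jets. As consequences, we compute the log canonical thresholds of all jet schemes of monomial hypersurfaces, prove sharp bounds for $\alpha$ of an arbitrary hypersurface in terms of its multiplicity, and show that the multiplication tensors of $k[s,t]/(s^p,t^q)$ have geometric rank equal to their slice rank.
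\end{abstract}

\maketitle

\section{Introduction}
The singularities of a scheme can be measured by counting the parameters in its infinitesimal points. Let $k$ be an algebraically closed field of characteristic zero, let $Y$ be a smooth $n$-dimensional variety over $k$, and let $X\subsetneq Y$ be a nonempty closed subscheme. For a finite local $k$-algebra $A$, the \textbf{generalized jet scheme} $J_A(X)$ parametrizes morphisms $\Spec A\to X$; see \cite[\S 2]{Mus14}. Three families of algebras are relevant here:
\begin{enumerate}
\item The algebra $k[t]/(t^q)$ gives the ordinary jet scheme $J_{q-1}(X)$.
\item The algebra $k[s,t]/(s,t)^l$ gives the truncated wedge schemes of Yuen \cite{Yuen}.
\item The algebra $A_{p,q}:=k[s,t]/(s^p,t^q)$ gives the \textbf{iterated jet scheme}
\[
J_{A_{p,q}}(X)\cong J_{p-1}(J_{q-1}(X))\cong J_{q-1}(J_{p-1}(X)).
\]
\end{enumerate}

The dimensions in family (a) are well understood. They can be read from a log resolution of $(Y,X)$ \cite{ELM}, and their growth is governed by the log canonical threshold.

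\begin{theorem}[Musta\c t\u a \cite{Mus02}; see also {\cite[\S 4]{Mus14}}]\label{thm:mustata}
We have
\[
\lim_{q\to\infty}\frac{\dim J_{q-1}(X)}{q}=\max_{q\geq 1}\frac{\dim J_{q-1}(X)}{q}=n-\lct(Y,X),
\]
and the maximum is attained for all sufficiently divisible $q$.
\end{theorem}

In \cite[\S 1, \S 5]{Mus14}, Musta\c t\u a proposed to study the corresponding questions for algebras of embedding dimension two. For family (c), he defined
\[
\alpha_{p,q}(X):=\dim J_{A_{p,q}}(X),\qquad \alpha(X):=\sup_{p,q\geq 1}\frac{\alpha_{p,q}(X)}{pq},
\]
and deduced from Theorem \ref{thm:mustata} that
\[
\alpha(X)=n-\inf_{p\geq 1}\frac{\lct(J_{p-1}(Y),J_{p-1}(X))}{p}.
\]
Thus $\alpha(X)$ measures how singular the jet schemes of $X$ themselves become. The problem is to determine these numbers, and to find out how much of Theorem \ref{thm:mustata} remains true for them.

The basic case is that of a divisor with normal crossing support, since the formulas for ordinary jets are obtained by reduction to this case. In families (a) and (b), it is elementary. Whether a product vanishes in these algebras depends only on the orders of the factors, so the jet scheme of a monomial scheme is set-theoretically a union of coordinate subspaces; see \cite[Proposition 4.10]{Mus02}, \cite{GS}, \cite{Yuen} and \cite[\S 5]{Mus14}. In family (c), a product can also vanish by cancellation, as $(s+t)(s-t)$ does in $A_{2,2}$. We know of no earlier determination of $\alpha(X)$ even for the node $\{xy=0\}$ or the double point $\{x^2=0\}$.

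\subsection{Main results}
We say that a nonzero effective divisor $X\subset Y$ has \textbf{normal crossing support} if, \'etale locally at each of its points, it is defined by a monomial $x_1^{m_1}\cdots x_r^{m_r}$ in local coordinates centered at that point. Let $M(X)$ be the maximum of $m_1^2+\dots+m_r^2$ over the points of $X$. The scheme $X$ is singular if and only if $M(X)\geq 2$.

\begin{theorem}\label{thm:main}
Let $X\subset Y$ be a divisor with normal crossing support.
\begin{enumerate}
\item \textup{(Growth rate)} We have
\[
\alpha(X)=\lim_{p,q\to\infty}\frac{\alpha_{p,q}(X)}{pq}=n-\frac{2}{1+M(X)}.
\]
\item \textup{(Non-attainment)} If $X$ is singular, then $\alpha_{p,q}(X)<pq\,\alpha(X)$ for all $p,q\geq 1$.
\end{enumerate}
\end{theorem}

For example, the node has $\alpha=4/3$ and the double point has $\alpha=3/5$. Part (b) shows that the attainment statement of Theorem \ref{thm:mustata} is false for iterated jets.

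Theorem \ref{thm:main} comes from an exact formula. For a tuple $m=(m_1,\dots,m_r)$ of positive integers, let $X_m=\{x_1^{m_1}\cdots x_r^{m_r}=0\}\subset\A^r$, and put
\[
c_{p,q}(m):=rpq-\alpha_{p,q}(X_m).
\]
This is the codimension of the set of solutions of $f_1^{m_1}\cdots f_r^{m_r}=0$ in $A_{p,q}^r$. Write $\N=\Z_{\geq 0}$. For $w=(w_1,w_2)\in\Z_{>0}^2$ and $b\in\Z$, let
\[
N_w(b):=\#\{(i,j)\in\N^2: iw_1+jw_2<b\}.
\]
Throughout the paper, we adjoin to $m$ the extra exponent
\[
m_0:=1.
\]

\begin{theorem}\label{thm:exact}
For all $m$ and all $p,q\geq 1$, we have
\begin{equation}\label{eq:exact}
c_{p,q}(m)=\min\ \sum_{i=0}^r N_w(b_i),
\end{equation}
where the minimum is over all $w\in\Z_{>0}^2$ and $(b_0,\dots,b_r)\in\N^{r+1}$ such that
\begin{equation}\label{eq:constraint}
\sum_{i=0}^r m_ib_i>(p-1)w_1+(q-1)w_2.
\end{equation}
\end{theorem}

Letting $q\to\infty$ with $p$ fixed, we obtain the thresholds of the ordinary jet schemes.

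\begin{theorem}\label{thm:lct}
For all $m$ and all $p\geq 1$, the threshold $\lct(J_{p-1}(\A^r),J_{p-1}(X_m))$ is equal to
\begin{equation}\label{eq:lambda}
\Lambda_p(m):=\min\left\{\frac{\sum_{i=0}^r\binom{a_i+1}{2}}{\sum_{i=0}^r m_ia_i-p+1}\ :\ a\in\N^{r+1},\ \sum_{i=0}^r m_ia_i\geq p\right\}.
\end{equation}
\end{theorem}

We give two applications. If a divisor $X\subset Y$ has maximal multiplicity $d$, it is classical that $1/d\leq\lct(Y,X)\leq n/d$. The first application is the counterpart of these inequalities for $\alpha$.

\begin{corollary}\label{cor:mult}
Let $X\subset Y$ be any nonzero effective divisor, and let $d$ be its maximal multiplicity at a point. Then
\[
\frac{2}{1+d^2}\leq n-\alpha(X)\leq\frac{2n}{n+d^2}.
\]
The first bound is attained by $\{x_1^d=0\}$. The second is attained by $\{(x_1\cdots x_n)^{d/n}=0\}$ when $n$ divides $d$.
\end{corollary}

The second application concerns the geometric rank of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}; the definitions are recalled in \S\ref{subsec:tensors}. For the algebras $k[t]/(t^q)$, the geometric rank of the multiplication tensors is computed in \cite[Lemma 3.3]{CGZ}.

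\begin{corollary}\label{cor:tensor}
For $r\geq 2$, the geometric rank and the slice rank of the $r$-fold multiplication tensor of $A_{p,q}$ are both equal to
\[
c_{p,q}(\underbrace{1,\dots,1}_r)=\frac{2pq}{r+1}+O_r(p+q).
\]
\end{corollary}

\subsection{Further conjectures}
Our results do not decide whether $\alpha(X)$ is rational for every $X$, and they do not cover monomial ideals with several generators. For the next natural class of hypersurfaces, we expect the second bound of Corollary \ref{cor:mult} to be exact.

\begin{conjecture}\label{conj:cones}
Let $X\subset\A^n$ be defined by a form of degree $d$ with an isolated singularity, where $d^2\geq n$. Then $\alpha(X)=n-2n/(n+d^2)$.
\end{conjecture}

Theorem \ref{thm:main} confirms this for $n=1$ and for $n=d=2$.

\subsection{Methods and strategies}
Give $s$ and $t$ the weights $w_1$ and $w_2$, and require each $f_i$ to have weighted order at least $b_i$. This costs at most $N_w(b_1)+\dots+N_w(b_r)$ conditions. The product $f_1^{m_1}\cdots f_r^{m_r}$ then involves only monomials near the top corner of the $p\times q$ box, and \eqref{eq:constraint} says that there are at most $N_w(b_0)$ of them. This proves the inequality $\leq$ in \eqref{eq:exact}. It is the same degree count that bounds slice rank in the work of Croot--Lev--Pach \cite{CLP}, Ellenberg--Gijswijt \cite{EG} and Tao \cite{Tao}.

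The content of Theorem \ref{thm:exact} is the opposite inequality. For a fixed weight, the equations coming from the top corner need not be independent. We therefore let the weight depend on the solution, and read it from a distinguished edge of a Newton polygon. For this weight, a dependence among the differentials of the equations produces a polynomial $Us^p+Vt^q$ with too few distinct factors. We exclude this by the Wronskian argument from the polynomial $abc$ theorem of Stothers \cite{Sto} and Mason \cite{Mason}. (Monsky \cite{Monsky} has applied that theorem to a different question on syzygies of binary forms.) As a result, the iterated jet scheme is a finite union of smooth pieces of known dimension.

\begin{remark}
The assumption on the characteristic is necessary. In characteristic $\ell$, take $p=q=\ell p'$. Then $f^\ell=0$ in $A_{p,p}$ if and only if $f\in(s^{p'},t^{p'})$. This locus has codimension $p^2/\ell^2$, which is smaller than $2p^2/(1+\ell^2)$.
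\end{remark}

\subsection{Organization and structure of proof}
In \S\ref{sec:gradings}, we set up the weighted gradings and prove the easy half of Theorem \ref{thm:exact}. The algebraic input is proved in \S\ref{sec:abc}, and is used in \S\ref{sec:strata} to prove the other half. In \S\ref{sec:growth}, we analyze the minimum in \eqref{eq:exact} and deduce Theorems \ref{thm:lct} and \ref{thm:main} and Corollary \ref{cor:mult}. Examples and the proof of Corollary \ref{cor:tensor} are in \S\ref{sec:examples}.

\section{Some weighted gradings}\label{sec:gradings}
\subsection{Notation setup}
Fix $p,q\geq 1$. Let $R=k[s,t]$, $\fa=(s^p,t^q)$ and $A=R/\fa$. The \textbf{box monomials} $s^it^j$, with $0\leq i<p$ and $0\leq j<q$, form a basis of $A$. We work with $k$-points throughout.

A \textbf{weight} is a pair $w\in\Z_{>0}^2$. It grades $R$ and $A$ by $\deg s=w_1$ and $\deg t=w_2$. Once a weight is chosen, degrees and homogeneity refer to this grading. For $0\neq f\in R$, we write $\ini_w(f)$ for the nonzero homogeneous component of lowest degree, and $\ord_w(f)$ for that degree. We put $A_{\geq b}=\bigoplus_{e\geq b}A_e$ and
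\[
\sigma:=(p-1)w_1+(q-1)w_2,\qquad \tau:=pw_1+qw_2>\sigma.
\]

The top graded piece $A_\sigma$ is spanned by $s^{p-1}t^{q-1}$, and multiplication
\begin{equation}\label{eq:pairing}
A_e\times A_{\sigma-e}\to A_\sigma\cong k
\end{equation}
is a perfect pairing, in which $s^it^j$ is dual to $s^{p-1-i}t^{q-1-j}$.

\begin{lemma}\label{lem:count}
Let $w$ be a weight, and let $b,K\in\Z$.
\begin{enumerate}
\item We have $\dim A/A_{\geq b}\leq N_w(b)$, with equality if $b\leq\min(pw_1,qw_2)$.
\item We have $\dim A_{\geq K}\leq N_w(\sigma+1-K)$, with equality if $K\geq\max(pw_1,qw_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side of (a) counts the box monomials of degree less than $b$, and the right side counts all monomials of degree less than $b$. A monomial outside the box has degree at least $\min(pw_1,qw_2)$, which proves (a).

By \eqref{eq:pairing}, we have $\dim A_{\geq K}=\dim A/A_{\geq\sigma+1-K}$. If $K\geq\max(pw_1,qw_2)$, then $\sigma+1-K\leq\tau-K\leq\min(pw_1,qw_2)$. So (b) follows from (a).
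\end{proof}

\subsection{Constructing solutions}
\begin{lemma}\label{lem:construct}
Let $F\in k[x_1,\dots,x_r]$ satisfy $F(0)=0$. Suppose that $F$ maps $E=\prod_{i=1}^rA_{\geq b_i}$ into $A_{\geq K}$, and that $b_0+K>\sigma$. Then $\{f\in E:F(f)=0\}$ has codimension at most $\sum_{i=0}^rN_w(b_i)$ in $A^r$.
\end{lemma}
\begin{proof}
The set contains $0$, and it is cut out in $E$ by $\dim A_{\geq K}\leq N_w(b_0)$ equations. The linear space $E$ has codimension at most $\sum_{i=1}^rN_w(b_i)$.
\end{proof}

Taking $F=x_1^{m_1}\cdots x_r^{m_r}$ and $K=\sum_{i=1}^rm_ib_i$, we get the inequality $\leq$ in \eqref{eq:exact}.

\section{An $abc$ inequality for weighted forms}\label{sec:abc}
Fix a weight $w$. Factors of a nonzero homogeneous polynomial are homogeneous. We write $\rad(h)$ for the product of the distinct irreducible factors of $h$.

\begin{definition}
A homogeneous polynomial $h\in\fa$ is \textbf{mixed} if it is divisible neither by $s^p$ nor by $t^q$.
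\end{definition}

Every homogeneous $h\in\fa$ can be written as
\begin{equation}\label{eq:UV}
h=Us^p+Vt^q,
\end{equation}
with both summands homogeneous of the same degree as $h$. If this degree is less than $\tau$, then $U$ and $V$ are unique. Indeed, in a relation $U's^p=-V't^q$, both sides are divisible by $s^pt^q$, which has degree $\tau$.

The next lemma is a homogeneous form of the Mason--Stothers inequality, with the usual proof.

\begin{lemma}\label{lem:abc}
If $h$ is mixed, then $\deg h+\deg\rad(h)\geq\tau$.
\end{lemma}
\begin{proof}
Write $h$ as in \eqref{eq:UV}. Since $h$ is mixed, $U$ and $V$ are nonzero. The derivation $D=s\,\partial/\partial s$ preserves degrees, so
\[
\Omega:=(DU+pU)V-U\,DV
\]
is homogeneous of degree $\deg U+\deg V=2\deg h-\tau$.

We claim that $\Omega\neq 0$. The rational function $\psi=Us^p/(Vt^q)$ satisfies $D\psi=\Omega s^p/(V^2t^q)$. If $\Omega=0$, then $\psi\in k(t)$, because the characteristic is zero. As $\psi$ is homogeneous of degree zero and $w_2>0$, it is then constant. So $h=(\psi+1)Vt^q$ is divisible by $t^q$, a contradiction.

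From $Dh=(DU+pU)s^p+(DV)t^q$, we get
\[
V\,Dh-(DV)h=\Omega s^p,\qquad (DU+pU)h-U\,Dh=\Omega t^q.
\]
The polynomial $h/\rad(h)$ divides both $h$ and $Dh$. Hence it divides $\Omega s^p$ and $\Omega t^q$, and therefore $\Omega$. This gives $\deg h-\deg\rad(h)\leq 2\deg h-\tau$.
\end{proof}

\begin{lemma}\label{lem:annihilator}
Let $\varphi_1,\dots,\varphi_r\in R$ be homogeneous, and suppose that $h=\varphi_1^{m_1}\cdots\varphi_r^{m_r}$ is mixed. Let $L\in R$ be nonzero and homogeneous, with $Lh/\varphi_i\in\fa$ for all $i$. Then $\deg L+\deg h\geq\tau$.
\end{lemma}
\begin{proof}
Suppose that $\deg L+\deg h<\tau$. As in \eqref{eq:UV}, write
\[
h=Us^p+Vt^q,\qquad Lh/\varphi_i=U_is^p+V_it^q.
\]
Multiplying these by $L$ and by $\varphi_i$ gives two expressions for $Lh$. By uniqueness, $LU=\varphi_iU_i$ and $LV=\varphi_iV_i$. So every $\varphi_i$ divides $LW$, where $W=\gcd(U,V)$.

The polynomial $h_1=h/W=(U/W)s^p+(V/W)t^q$ lies in $\fa$ and divides $h$, so it is mixed. Each of its irreducible factors divides some $\varphi_i$. Hence $\rad(h_1)$ divides $LW$. Lemma \ref{lem:abc} now gives
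\[
\tau\leq\deg h_1+\deg\rad(h_1)\leq(\deg h-\deg W)+(\deg L+\deg W)<\tau,
\]
a contradiction.
\end{proof}

We will use Lemma \ref{lem:annihilator} in the following dual form.

\begin{proposition}\label{prop:surjective}
Let $\varphi_1,\dots,\varphi_r\in R$ be homogeneous of degrees $b_1,\dots,b_r$. Suppose that $h=\varphi_1^{m_1}\cdots\varphi_r^{m_r}$ is mixed, and let $K=\deg h$. Then for every $e\geq 0$, the linear map
\begin{equation}\label{eq:graded}
\bigoplus_{i=1}^rA_{b_i+e}\to A_{K+e},\qquad (g_i)\mapsto\sum_{i=1}^rm_i\,g_i\,\frac{h}{\varphi_i}
\end{equation}
is surjective.
\end{proposition}
\begin{proof}
If it is not, then by \eqref{eq:pairing} some nonzero element of $A_{\sigma-K-e}$ annihilates the image. Lift it to a homogeneous $L\in R$. Since $m_i\neq 0$ in $k$, the class of $Lh/\varphi_i$ in $A_{\sigma-b_i-e}$ annihilates $A_{b_i+e}$. By \eqref{eq:pairing} again, this class is zero for every $i$. But $\deg L+\deg h=\sigma-e<\tau$, contrary to Lemma \ref{lem:annihilator}.
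\end{proof}

\section{Counting dimensions in weighted strata}\label{sec:strata}
\subsection{Notation setup}
Fix $m=(m_1,\dots,m_r)$, and let
\[
\mu:A^r\to A,\qquad \mu(f)=f_1^{m_1}\cdots f_r^{m_r},\qquad Z=\mu^{-1}(0).
\]
Thus $c_{p,q}(m)$ is the codimension of $Z$ in $A^r$.

\begin{definition}
An \textbf{order datum} is a pair $(w,b)$, where $w$ is a weight and $b=(b_1,\dots,b_r)\in\N^r$, such that
\begin{equation}\label{eq:datum}
b_i\leq\min(pw_1,qw_2)\ \text{ for all }i,\qquad K:=\sum_{i=1}^rm_ib_i\geq\max(pw_1,qw_2).
\end{equation}
The map $\mu$ restricts to a map
\[
\mu_{w,b}:\prod_{i=1}^rA_{\geq b_i}\to A_{\geq K}.
\]
The \textbf{stratum} $Z(w,b)\subseteq Z$ is the set of zeros of $\mu_{w,b}$ at which the differential of $\mu_{w,b}$ is surjective.
\end{definition}

The strata are locally closed, and they are allowed to overlap. By the Jacobian criterion, a nonempty stratum is smooth of dimension $\sum_i\dim A_{\geq b_i}-\dim A_{\geq K}$. The inequalities \eqref{eq:datum} give equality in both parts of Lemma \ref{lem:count}. Hence a nonempty stratum satisfies
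\begin{equation}\label{eq:stratum}
\codim(Z(w,b),A^r)=\sum_{i=0}^rN_w(b_i),\qquad\text{where }b_0:=\max(0,\sigma+1-K).
\end{equation}
Note that $w$ and $(b_0,\dots,b_r)$ satisfy \eqref{eq:constraint}.

\subsection{Choosing the weight}
\begin{lemma}\label{lem:weight}
Let $H\in\fa$ satisfy $H(s,0)\neq 0$ and $H(0,t)\neq 0$. Then there is a weight $w$, whose entries are at most the ordinary total degree of $H$, such that
\begin{enumerate}
\item $\ord_w(H)\geq\max(pw_1,qw_2)$;
\item $\ini_w(H)$ is mixed, or $\ord_w(H)\geq\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Newton polygon of $H$, namely the convex hull of the union of the quadrants $(i,j)+\mathbb R_{\geq 0}^2$ over the monomials $s^it^j$ of $H$. It meets both axes. List its vertices as $(i_0,j_0),\dots,(i_l,j_l)$, where
\[
0=i_0<\dots<i_l,\qquad j_0>\dots>j_l=0.
\]
Each vertex is the exponent of a monomial of $H$, and each monomial of $H$ lies in $\fa$. In particular, $j_0\geq q$. So there is an index $v$ with $j_{v-1}\geq q>j_v$, and then $i_v\geq p$.

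Take $w=(j_{v-1}-j_v,\ i_v-i_{v-1})$, which is an inner normal of the edge joining these two vertices. Then $\ini_w(H)$ contains both of the monomials
\[
s^{i_{v-1}}t^{j_{v-1}}\qquad\text{and}\qquad s^{i_v}t^{j_v}.
\]
The first is divisible by $t^q$ and the second by $s^p$, which proves (a). If $i_{v-1}\geq p$, then the first is divisible by $s^pt^q$, so $\ord_w(H)\geq\tau$. Otherwise, the first is not divisible by $s^p$ and the second is not divisible by $t^q$, so $\ini_w(H)$ is mixed.
\end{proof}

\subsection{Covering by strata}
\begin{proposition}\label{prop:cover}
The set $Z$ is a union of finitely many strata $Z(w,b)$.
\end{proposition}
\begin{proof}
Let $f\in Z$. Write each $f_i$ as a linear combination of box monomials, and define the lift
\[
\tilde f_i:=f_i+s^p+t^q\in R.
\]
Then $H=\tilde f_1^{m_1}\cdots\tilde f_r^{m_r}$ lies in $\fa$. No $\tilde f_i$ vanishes identically on either axis, so Lemma \ref{lem:weight} applies to $H$. Let $w$ be the weight it provides, and put
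\[
b_i=\ord_w(\tilde f_i),\qquad\varphi_i=\ini_w(\tilde f_i),\qquad h=\ini_w(H)=\varphi_1^{m_1}\cdots\varphi_r^{m_r}.
\]
Since $s^p$ and $t^q$ occur in $\tilde f_i$, we have $b_i\leq\min(pw_1,qw_2)$. Also $K=\ord_w(H)\geq\max(pw_1,qw_2)$. So $(w,b)$ is an order datum, and $f\in\prod_iA_{\geq b_i}$. The total degree of $H$ is at most $(p+q)\sum_{i=1}^r m_i$, so only finitely many data arise as $f$ varies.

It remains to show that the differential of $\mu_{w,b}$ at $f$ is surjective. If $K\geq\tau$, its target $A_{\geq K}$ is zero. Otherwise $h$ is mixed, by Lemma \ref{lem:weight}(b). The differential is
\[
(g_i)\mapsto\sum_{i=1}^rm_i\,g_i\,\frac{H}{\tilde f_i}\pmod{\fa},
\]
and $H/\tilde f_i$ is a polynomial with initial form $h/\varphi_i$, of degree $K-b_i$. Hence, for each $e\geq 0$, the differential maps $\prod_iA_{\geq b_i+e}$ into $A_{\geq K+e}$, and the induced map on graded pieces is \eqref{eq:graded}. These maps are surjective by Proposition \ref{prop:surjective}. The filtrations are finite, so the differential is surjective.
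\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The inequality $\leq$ was proved in \S\ref{sec:gradings}. By Proposition \ref{prop:cover}, $c_{p,q}(m)$ is the codimension of some nonempty stratum. By \eqref{eq:stratum}, it is therefore one of the sums over which the minimum in \eqref{eq:exact} is taken.
\end{proof}

\section{Growth in the $p$ and $q$ variables}\label{sec:growth}
In this section, sums over $i$ run from $0$ to $r$ unless indicated otherwise. We write $M=m_1^2+\dots+m_r^2$, so that $\sum_im_i^2=1+M$.

\subsection{Log canonical thresholds}
The minimum in \eqref{eq:lambda} exists and is positive, since the numerator grows quadratically in $a$ and the denominator at most linearly.

\begin{proof}[Proof of Theorem \ref{thm:lct}]
Let $\lambda$ be the threshold in question, and write $\Lambda=\Lambda_p(m)$. Theorem \ref{thm:mustata}, applied to $J_{p-1}(X_m)\subset J_{p-1}(\A^r)=\A^{rp}$, gives
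\begin{equation}\label{eq:lct-jets}
\lambda=\lim_{q\to\infty}\frac{c_{p,q}(m)}{q}=\min_{q\geq 1}\frac{c_{p,q}(m)}{q}.
\end{equation}

Let $a$ attain the minimum in \eqref{eq:lambda}, and put $q=\sum_im_ia_i-p+1$. Then $w=(1,1)$ and $b=a$ satisfy \eqref{eq:constraint}, and $N_w(a_i)=\binom{a_i+1}{2}$. So $c_{p,q}(m)\leq q\Lambda$, and hence $\lambda\leq\Lambda$.

For the converse, define $T(x)=\sum_{j\geq 0}\max(x-j,0)$ for real $x\geq 0$. This function is affine between consecutive integers, and $T(a)=\binom{a+1}{2}$ for $a\in\N$. We claim that
\begin{equation}\label{eq:interpolate}
\sum_iT(x_i)\geq\Lambda\Bigl(\sum_im_ix_i-p+1\Bigr)\qquad\text{for all }x\in\mathbb R_{\geq 0}^{r+1}.
\end{equation}
At a lattice point, either the right side is nonpositive, or the inequality holds by the definition of $\Lambda$. Both sides are affine on each unit lattice cube, so the claim follows.

Now let $q$ be arbitrary, let $w$ and $b$ satisfy \eqref{eq:constraint}, and put $x_i=b_i/w_1$. Counting lattice points by columns gives
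\[
N_w(b_i)=\sum_{j\geq 0}\left\lceil\frac{\max(b_i-jw_1,0)}{w_2}\right\rceil\geq\frac{w_1}{w_2}\,T(x_i).
\]
Condition \eqref{eq:constraint} says that $\sum_im_ix_i-p+1>(q-1)w_2/w_1$. Together with \eqref{eq:interpolate}, this gives $\sum_iN_w(b_i)\geq(q-1)\Lambda$. By Theorem \ref{thm:exact}, $c_{p,q}(m)\geq(q-1)\Lambda$ for all $q$, so $\lambda\geq\Lambda$.
\end{proof}

Combining Theorem \ref{thm:lct} with \eqref{eq:lct-jets}, we obtain
\begin{equation}\label{eq:c-lambda}
c_{p,q}(m)\geq q\,\Lambda_p(m)\qquad\text{for all }p,q\geq 1.
\end{equation}

\begin{lemma}\label{lem:strict}
If $M\geq 2$, then $\Lambda_p(m)>2p/(1+M)$ for all $p\geq 1$.
\end{lemma}
\begin{proof}
Put $\theta=2p/(1+M)$, and let $a$ attain the minimum in \eqref{eq:lambda}. Then $a\neq 0$. Since $\theta^2\sum_im_i^2=2\theta p$, we have
\[
\sum_ia_i(a_i+1)-2\theta\Bigl(\sum_im_ia_i-p+1\Bigr)=S-2\theta,\qquad S:=\sum_i\bigl((a_i-\theta m_i)^2+a_i\bigr).
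\]
We must show that $S>2\theta$. Every summand of $S$ is nonnegative.

Suppose that $\theta>3/4$. The $i$-th summand equals $(a_i-\theta m_i+\frac12)^2+\theta m_i-\frac14$, so it is at least $\theta m_i-\frac14$. Since $M\geq 2$, we have $\sum_im_i\geq 3$. Hence we can choose at most three indices whose exponents add up to at least $3$. These summands give $S\geq 3\theta-\frac34>2\theta$.

Suppose that $\theta\leq 3/4$. If $\sum_ia_i\geq 2$, then $S\geq 2>2\theta$. If $\sum_ia_i=1$, then one $a_i$ equals $1$ and another equals $0$, so $S\geq 1+\theta^2>2\theta$.
\end{proof}

\subsection{The invariant $\alpha$}
For the weight $w=(q,p)$, we have $\sigma<\tau=2pq$. For this weight and any real $\rho>0$, we also have
\begin{equation}\label{eq:triangle}
N_w(\lceil\rho pq\rceil)=\#\Bigl\{(i,j)\in\N^2:\frac ip+\frac jq<\rho\Bigr\}\leq\frac{\rho^2pq}{2}+\rho(p+q)+1.
\end{equation}
Indeed, a point with $i,j\geq 1$ is the upper right corner of a unit square inside the triangle, and at most $\rho(p+q)+1$ of the points lie on the axes.

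\begin{proposition}\label{prop:bounds}
For all $m$ and all $p,q\geq 1$, we have
\[
\frac{2pq}{1+M}\leq c_{p,q}(m)\leq\frac{2pq}{1+M}+2(p+q)+r+1.
\]
The first inequality is strict if $M\geq 2$.
\end{proposition}
\begin{proof}
If $M=1$, then $c_{p,q}(m)=pq$. If $M\geq 2$, the strict lower bound follows from \eqref{eq:c-lambda} and Lemma \ref{lem:strict}.

For the upper bound, take $w=(q,p)$, $\rho_i=2m_i/(1+M)$ and $b_i=\lceil\rho_ipq\rceil$. Then $\sum_im_ib_i\geq 2pq>\sigma$, so \eqref{eq:constraint} holds. Now add up \eqref{eq:triangle} over $i$, using $\sum_i\rho_i^2=4/(1+M)$ and $\sum_i\rho_i\leq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Generalized jet schemes commute with \'etale base change \cite[\S 2]{Mus14}. Near a point of $X$ with exponents $m$, the scheme $J_A(X)$ therefore has the same dimension as the part of $J_A(X_m\times\A^{n-r})$ over some open neighborhood of the origin. The set of points of $J_A(X_m\times\A^{n-r})$ is the cone $Z\times A^{n-r}$, all of whose components contain $0$. So this dimension is $npq-c_{p,q}(m)$, and
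\[
\alpha_{p,q}(X)=npq-\min_mc_{p,q}(m),
\]
where $m$ ranges over the finitely many tuples that occur at points of $X$.

By Proposition \ref{prop:bounds}, this minimum lies between $2pq/(1+M(X))$ and $2pq/(1+M(X))+2(p+q)+n+1$, which proves (a). If $M(X)\geq 2$, then $c_{p,q}(m)>2pq/(1+M(X))$ for every tuple that occurs, including $m=(1)$. This proves (b).
\end{proof}

\subsection{Arbitrary hypersurfaces}
\begin{proof}[Proof of Corollary \ref{cor:mult}]
Let $\fm$ be the maximal ideal of $A$, and let $y\in X$ be a point of multiplicity $e\leq d$. In formal coordinates at $y$, the fiber of $J_A(X)\to X$ over $y$ is
\[
Z_y=\{f\in\fm^{\oplus n}:F(f)=0\},
\]
where $F$ is a power series of order $e$. As $\fm$ is nilpotent, we may truncate $F$ to a polynomial of order $e$.

For the second inequality, choose $y$ with $e=d$. Take $w=(q,p)$, and put
\[
\rho=\frac{2d}{n+d^2},\qquad\rho_0=\frac{2n}{n+d^2},\qquad b=\lceil\rho pq\rceil,\qquad b_0=\lceil\rho_0pq\rceil.
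\]
Then $A_{\geq b}\subseteq\fm$, the polynomial $F$ maps $(A_{\geq b})^n$ into $A_{\geq db}$, and $b_0+db\geq 2pq>\sigma$. By Lemma \ref{lem:construct} and \eqref{eq:triangle},
\[
npq-\alpha_{p,q}(X)\leq nN_w(b)+N_w(b_0)\leq\frac{2n}{n+d^2}\,pq+O(p+q).
\]
Divide by $pq$ and let $p,q\to\infty$.

For the first inequality, let $y$ be arbitrary. After a linear change of coordinates, $x_1^e$ occurs in $F$ with coefficient $1$. Then
\[
F_u:=u^{-e}F(ux_1,u^2x_2,\dots,u^2x_n)
\]
is polynomial in $u$, and $F_0=x_1^e$. Consider the family of sets $\{f\in\fm^{\oplus n}:F_u(f)=0\}$ over $u\in\A^1$. For $u\neq 0$, the fiber is isomorphic to $Z_y$ by a map fixing $0$. Upper semicontinuity of the local fiber dimension along the zero section gives
\[
\dim_0Z_y\leq\dim\{f\in\fm^{\oplus n}:f_1^e=0\}=(n-1)(pq-1)+pq-c_{p,q}(e).
\]
The action $f(s,t)\mapsto f(us,ut)$ of $k^\times$ preserves $Z_y$ and contracts it to $0$. So every component of $Z_y$ contains $0$, and $\dim Z_y=\dim_0Z_y$. By Proposition \ref{prop:bounds}, $c_{p,q}(e)\geq 2pq/(1+d^2)$. Therefore
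\[
\alpha_{p,q}(X)\leq n-1+\max_y\dim Z_y\leq npq-\frac{2pq}{1+d^2}.
\]
The two cases of equality follow from Theorem \ref{thm:main}.
\end{proof}

\section{Explicit computations}\label{sec:examples}
\subsection{The node and the double point}
Table \ref{table:lct} lists the first values of \eqref{eq:lambda}. By Theorem \ref{thm:main}, the infimum of $\Lambda_p(m)/p$ is $2/3$ in the first row and $2/5$ in the second.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$p$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$xy=0$ & $1$ & $3/2$ & $9/4$ & $3$ & $18/5$ & $30/7$\\
$x^2=0$ & $1/2$ & $1$ & $4/3$ & $7/4$ & $13/6$ & $18/7$\\
\hline
\end{tabular}
\medskip
\caption{Log canonical thresholds of $J_{p-1}(X_m)$}
\label{table:lct}
\end{table}

\begin{example}
Let $m=(1,1)$ and $p=q=2$. If $f_1f_2=0$ and one factor is a unit, then the other factor is zero, which costs four conditions. If both constant terms vanish, the only remaining equation is the coefficient of $st$ in $f_1f_2$. So $c_{2,2}(1,1)=3$, and the largest component is a quadric inside a coordinate subspace. In \eqref{eq:exact}, it corresponds to $w=(1,1)$ and $b=(1,1,1)$.
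\end{example}

For square boxes, the dimension for the node has a closed form.

\begin{proposition}
If $X=\{xy=0\}\subset\A^2$, then $\alpha_{p,p}(X)=\lceil p(4p-1)/3\rceil$ for all $p\geq 1$.
\end{proposition}
\begin{proof}
We must show that $c:=c_{p,p}(1,1)$ equals $\lfloor p(2p+1)/3\rfloor$. If $a\in\N^3$ has sum $S$, then $\sum_i\binom{a_i+1}{2}\geq S(S+3)/6$. If the entries of $a$ differ by at most one, the two sides differ by $0$ or $1/3$. Taking $w=(1,1)$ and such a triple with $S=2p-1$ in Theorem \ref{thm:exact}, we get
\[
c\leq\frac{(2p-1)(2p+2)+2}{6}=\frac{p(2p+1)}{3}.
\]
On the other hand, put $S=p-1+j$ in \eqref{eq:lambda}. The inequality of arithmetic and geometric means gives
\[
\Lambda_p(1,1)\geq\inf_{j>0}\frac{(p-1+j)(p+2+j)}{6j}\geq\frac{2p+1+2\sqrt{p^2+p-2}}{6}.
\]
Since $(p+\frac12)^2-(p^2+p-2)=\frac94$, we have $\sqrt{p^2+p-2}>p+\frac12-\frac{9}{4p}$. By \eqref{eq:c-lambda}, it follows that $c>p(2p+1)/3-3/4$. The two bounds determine the integer $c$.
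\end{proof}

\subsection{Multiplication tensors}\label{subsec:tensors}
Let $\Phi$ be a multilinear form in vector variables $f_0,\dots,f_r$. Its \textbf{geometric rank} is the codimension of the set of $(f_1,\dots,f_r)$ for which the linear form $\Phi(\,\cdot\,,f_1,\dots,f_r)$ is zero. Its \textbf{slice rank} is the least number of terms in an expression of $\Phi$ as a sum of products, each consisting of a linear form in one variable and a multilinear form in the others. The geometric rank is at most the slice rank \cite{KMZ}.

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
By \eqref{eq:pairing}, the $r$-fold multiplication tensor of $A$ is isomorphic to the form $\Phi$ that extracts the coefficient of $s^{p-1}t^{q-1}$ in $f_0f_1\cdots f_r$. The form $\Phi(\,\cdot\,,f_1,\dots,f_r)$ is zero exactly when $f_1\cdots f_r=0$. So the geometric rank is $c:=c_{p,q}(1,\dots,1)$.

Let $w$ and $b$ attain the minimum in \eqref{eq:exact}. Each term of $\Phi$ is a product of one coefficient of each $f_i$, and the degrees of the corresponding box monomials add up to $\sigma$. Since $\sum_{i=0}^rb_i>\sigma$, there is an $i$ for which the $i$-th monomial has degree less than $b_i$. Grouping the terms by one such coefficient shows that the slice rank is at most $\sum_{i=0}^rN_w(b_i)=c$. Hence the two ranks agree. The asymptotic formula is Proposition \ref{prop:bounds} with $M=r$.
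\end{proof}

\end{document}
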